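# A short construction of the embedded contact homology complex of a Heegaard diagram

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Kutluhan, Lee and Taubes associate to a Heegaard diagram a 3-manifold Y with a stable Hamiltonian structure. They list the generators of a twisted embedded contact homology complex on Y, and they define its differential and module structure using very special almost complex structures. This article proves both theorems by a shorter route, with no action estimates and no obstruction bundle gluing. The second theorem needs one correction: only isolated curves can be counted.

The isomorphism HF = HM of Kutluhan, Lee and Taubes passes through an embedded contact homology (ech) complex. Their paper [KLT2] sets up this complex with two results, announced as Theorems 2.1 and 2.2 of [KLT1]. Its Proposition 2.8 lists the generators, and its Theorem A.1 supplies the differential and the module structure. They are proved here as Theorems 1.1 and 1.2. Only the construction of Y and the definitions are taken from [KLT2]. Numbers and comments refer to its 2010 arXiv text, whose Sections 6 and 7 are neither used nor reproved.

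There are four main savings.

- The generators come from one contraction mapping.
- Only finitely many homology classes can contribute to the differential of a generator, so no energy has to be estimated.
- Invariance of domain replaces most of the analysis of curves in the handles.
- Gluing is needed only along simple orbits, and the module structure then follows by algebra.

Two points in the original argument are also repaired. First, some ech index one moduli spaces are not finite modulo translation, contrary to (A.5) of [KLT2]. Section 3a gives an example, and Sections 6 and 7 show that the isolated curves still define a differential. Second, the perturbations used there do not affect a curve that stays near the intersection points of the Heegaard circles. Section 5 treats such curves.

The article is arranged as follows.

1. THE GEOMETRY OF Y. Definitions, standard facts and the two theorems.
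2. THE GENERATORS. The proof of Theorem 1.1.
3. LEAVES AND CORES. A foliation, and the curves that are not leaves.
4. HOMOLOGY CLASSES. The ech index is compared with the area of a domain.
5. TRANSVERSALITY. The residual set of almost complex structures.
6. LIMITS OF CORES. A leaf in a limit costs index at least two.
7. THE CHAIN COMPLEX. The proof of Theorem 1.2.

Throughout, $s$ is the coordinate on the first factor of $\mathbb R\times Y$, and translation means translation in $s$.

**Acknowledgements**

Several ideas below are from [KLT2]: the foliation of Section 3, which goes back to [T]; the missing points; the cancellation in Lemma 4.1; and the comparison with a generic almost complex structure. Bounding positive domains by their area is due to Ozsváth and Szabó [OS]. The contraction in Section 2 is of the kind used for anti-integrable limits [AA]. The action of $H_1$ follows [OS] and [HS], and the binomial homotopy used for it is a known device.

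## 1. The geometry of Y

### a) The stable Hamiltonian structure

Let $M$ be a closed oriented 3-manifold with a Spin$^c$ structure $\mathfrak s$. Let $f$ be a self-indexing Morse function with one minimum, one maximum and $G\ge1$ critical points of index 1. A pseudogradient gives a pointed Heegaard diagram $(\Sigma,C_+,C_-,z_0)$. Its generators in the class $\mathfrak s$ form the set $\mathcal Z_{HF}$. Let $\Lambda$ be a pairing of the index 1 and index 2 critical points.

Remove radius $\delta$ balls about the critical points to get $M_\delta$. Then $Y$ is obtained by attaching a handle $\mathcal H_0$ from the maximum to the minimum, and a handle $\mathcal H_p$ for each $p\in\Lambda$. Their cross-sectional spheres are $S_0$ and $S_p$.

Section 1 of [KLT2] defines forms $a,w$ with $dw=0$, $da\in\operatorname{span}(w)$ and $a\wedge w>0$. It also defines a vector field $v$ that spans $\ker w$, with $a(v)>0$. These depend on parameters $(\delta,x_0,R)$. Only the following features of the construction are used.

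PROPERTY 1: On $M_\delta$, $v$ is the pseudogradient. On $\mathcal H_0$, it is transverse to the cross-sections.

PROPERTY 2: The handle $\mathcal H_p$ has a coordinate $u$ and spherical angles $(\theta,\phi)$. Put $\rho=1-3\cos^2\theta$ and $h=F(u)\cos\theta\sin^2\theta$. Then
$$w=x\,d\rho\wedge du-\sqrt6\,dh\wedge d\phi,\qquad v=\alpha^{-1}\big(F\rho\,\partial_u-\sqrt6\,x\cos\theta\,\partial_\phi+F'\cos\theta\sin\theta\,\partial_\theta\big),\tag{1.1}$$
with $\alpha(u,\rho)>0$. The function $x(u)\ge0$ is even and vanishes near the ends. The function $F>0$ is even, with $uF'>0$ for $u\neq0$ and $F''(0)>0$. Where $|u|\le1$, one has $x=x_0<\frac13$ and $F\le2x_0$. On the boundary spheres, $f=1+\delta^2\rho$ where $u>0$ and $f=2-\delta^2\rho$ where $u<0$.

PROPERTY 3: The flow carries $(\phi,h)$ to coordinates on annuli $T_\pm$ about the circles $C_\pm=\{h=0\}$. These annuli are much wider than $h_*=\frac{2}{3\sqrt3}F(0)$. Each component of $T_+\cap T_-$ is a square about one point of $C_+\cap C_-$. There, the $\phi$ coordinate of either annulus is a constant plus or minus the $h$ coordinate of the other.

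Choose a point $z$ well away from $T_+\cup T_-$ in each region of $\Sigma-(C_+\cup C_-)$, with $z_0$ among them. Close up the flow line through $z$ inside $\mathcal H_0$ to get a loop $\ell_z$. The *domain* of a 2-chain $Z$ is $D(Z)=(Z\cdot\ell_z)_z$. The domain with all coefficients 1 is written $\Sigma$.

Let $\mathfrak s_Y$ be the Spin$^c$ structure on $Y$ that corresponds to $\mathfrak s$. Its first Chern class is 2 on $S_0$ and 0 on each $S_p$, and $\mathfrak s_Y-\mathrm{PD}[\ell_{z_0}]$ agrees with $\mathfrak s$ on $M_\delta$. The construction uses strong admissibility to choose $w$ as follows.

PROPERTY 4: The form $w$ restricts to an area form on $\Sigma$, and $\langle c_1(\mathfrak s_Y),Z\rangle=\int_Zw=\operatorname{area}D(Z)$ for all $Z\in H_2(Y)$.

### b) Almost complex structures

Let $\mathcal J'$ be the space of translation invariant almost complex structures with $J\partial_s=v$ and $w(e,Je)>0$ for $e\notin\operatorname{span}(\partial_s,v)$.

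The subspace $\mathcal J$ used in [KLT2] involves a 1-form $\hat a$ with $\hat a(v)=1$. Its kernel is tangent to the level sets of $f$ in $M_\delta$ and to the cross-sections in $\mathcal H_0$. On $\mathcal H_p$,
$$\hat a=(x+g')\rho\,du+g\,d\rho-\sqrt6\,\chi_\delta h\,d\phi .$$
Here $g(u)$ is odd with $g'>0$. The even cut-off function $\chi_\delta(u)$ equals 1 on the support of $x$ and vanishes near the ends. The kernel of $\hat a$ contains
$$e_1=-6g\cos\theta\sin\theta\,\partial_u+(x+g')\rho\,\partial_\theta,\qquad e_2=\partial_\phi+\sqrt6\,\chi_\delta h\,v .$$
An element of $\mathcal J'$ lies in $\mathcal J$ when it preserves $\ker\hat a$ and meets two more conditions.

- On $\mathcal H_p$ it is $\phi$-invariant, and $Je_1=\sigma^{-1}e_2$ for a positive function $\sigma(u,\rho)$.
- On $M_\delta$ it is a fixed standard structure near the index 1 and 2 critical points and over $T_+\cap T_-$.

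Thus $\sigma$ is invariant under $\theta\mapsto\pi-\theta$. This is tacit in [KLT2], where it is used in Step 4 of the proof of Propositions 3.1–3.3.

### c) Standard facts

An *orbit set* $\Theta$ is a finite set of closed orbits of $v$ with positive multiplicities. It has a Spin$^c$ structure $\mathfrak s_\Theta=\mathfrak s_v+\mathrm{PD}[\Theta]$. The *generators* are the orbit sets with $\mathfrak s_\Theta=\mathfrak s_Y$ whose hyperbolic orbits have multiplicity one. They form the set $\mathcal Z_{ech,M}$.

A *current from $\Theta$ to $\Theta'$* is a finite sum of irreducible $J$-holomorphic curves, with multiplicities, that is asymptotic to $\Theta$ at $s=+\infty$ and to $\Theta'$ at $s=-\infty$. It has a relative homology class, called a *class from $\Theta$ to $\Theta'$*. The cylinders $\mathbb R\times\gamma$ are *trivial*. A curve is *unobstructed* if its deformation operator is onto.

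Besides positivity and stability of intersections, the following facts about curves with nondegenerate ends are used.

FACT 1 ([Hu1, §§2–3], [Hu2, §2]): The ech index $I(Z)=c_\tau(Z)+Q_\tau(Z)+CZ_\tau(\Theta)-CZ_\tau(\Theta')$ is additive under concatenation. Adding a closed class changes it by the pairing of that class with $c_1(\mathfrak s_\Theta)$. If all components and orbits have multiplicity one, then
$$c_\tau=\chi+Q_\tau-2\,\mathrm{sing},\qquad I=\mathrm{ind}+2\,\mathrm{sing},$$
where the integer $\mathrm{sing}\ge0$ vanishes exactly for embedded curves.

FACT 2 ([HWZ]): A nontrivial end is the graph of $e^{\lambda s}(e+o(1))$, derivatives included, where $e$ is an eigenfunction of the asymptotic operator with eigenvalue $\lambda$. A nonzero cokernel element of an irreducible curve likewise has the form $e^{-\lambda's}(e'+o(1))$. Eigenfunctions have no zeros, and those with a given winding number span a plane.

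FACT 3 ([Hu1, §9], [Hu3, §5.3]): If $J_n\to J$, a sequence of possibly broken $J_n$-currents in a fixed class has a subsequence that converges to a broken $J$-current in that class. Each level is a limit of translates, as currents and as sets, on compact subsets. Convergence to an embedded curve of multiplicity one is smooth.

FACT 4 ([W2, Lecture 8], [Hu1, §9], [W1, Theorem 1]): Call a nontrivial irreducible curve *movable* if no nonzero cokernel element annihilates all allowed variations of $J$. For a residual set of $J$, every movable curve is unobstructed, and so has $\mathrm{ind}\ge1$.

- In $\mathcal J'$, every nontrivial irreducible curve is movable.
- In $\mathcal J$, such a curve is movable if it meets an open set where $J|_{\ker\hat a}$ is unconstrained, and is not everywhere tangent to $\ker\hat a$ there.
- For any $J$, embedded planes of index 1 and embedded spheres of index 2 are unobstructed.

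FACT 5 ([BM]; [HT], in the case with no branched covers): Unobstructed embedded curves between generators persist under small changes of $J$ and carry coherent orientations. Two of index one that match along a generator are the limit of exactly one end of the index two moduli space modulo translation. The sign of this end is the product of their signs.

The references work with contact forms, mapping tori, or structures that preserve $\ker a$. As in [KLT2], the facts are used here for all of $\mathcal J'$, where the two analytic inputs are unchanged. First, $ds\wedge a+rw$ tames $J$ for large $r$, and $da\in\operatorname{span}(w)$, so Stokes' theorem gives the local area bounds. Second, take normal disks to an orbit that are tangent to $TY\cap J(TY)$. A graph $\eta$ over the trivial cylinder then obeys the usual equation $\partial_s\eta=A\eta+O(|\eta|^2+|\eta||\nabla\eta|)$, with $A$ the self-adjoint asymptotic operator.

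### d) The two theorems

The two circles $\{u=\rho=0\}$ in $\mathcal H_p$ are closed orbits $\gamma_{p+}$ and $\gamma_{p-}$. These $2G$ orbits are called *short* and are also written $\gamma_i$. Let $\mathrm O$ be the set of subsets of $\{+,-\}$.

**Theorem 1.1**: *There is a bijection $\mathcal Z_{ech,M}\cong\mathcal Z_{HF}\times\prod_{p\in\Lambda}(\mathbb Z\times\mathrm O)$, canonical up to the choice of origin in each $\mathbb Z$. The generator $(\upsilon,k,o)$ consists of the short orbits listed in $o$, and of orbits that follow the flow lines of $\upsilon$ and cross each $\mathcal H_p$ once with winding $k_p$. All of these orbits are hyperbolic.*

Let $\hat{\mathcal Z}_{ech,M}$ consist of pairs $(\Theta,Z)$, where $Z$ is a class from $\Theta$ to a fixed generator. The class is taken modulo closed classes that have zero intersection with $\ell_{z_0}$. The index $I(Z)$ grades the free module $\mathbb Z(\hat{\mathcal Z}_{ech,M})$ modulo the divisibility of $c_1(\mathfrak s)$. Call a current between generators *rigid* if it has $I=1$ and is isolated modulo translation.

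**Theorem 1.2**: *Fix $(\delta,x_0,R)$. There is a residual set $\mathcal J_{ech}\subset\mathcal J$ whose members have the following properties.*

- *Up to translation, finitely many rigid currents start at each generator, and they are embedded and unobstructed. Their signed count is an endomorphism $\partial$ of $\mathbb Z(\hat{\mathcal Z}_{ech,M})$ with degree $-1$ and $\partial^2=0$.*
- *Fix a point of $\{0\}\times(\mathcal H_0\cup(M_\delta-f^{-1}[1,2]))$. The isolated $I=2$ currents through it are unobstructed and define an endomorphism $\mathbb U$ of degree $-2$.*
- *Weighting rigid currents by their intersection numbers with 1-cycles gives endomorphisms of degree $-1$. With $\mathbb U$, these induce an action of $\mathbb Z[\mathbb U]\otimes\wedge^*(H_1(Y;\mathbb Z)/\mathrm{torsion})$ on the homology. The action is independent of the point and of the representing cycles.*

## 2. The generators

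Let $Y_\diamond$ be the union of $M_\delta\cap f^{-1}(1,2)$ with the $\rho>0$ parts of the handles $\mathcal H_p$. A closed orbit in $Y_\diamond$ is called *long*.

***Proof of Theorem 1.1***: There are five steps.

Step 1: By (1.1), $du(v)$ has the sign of $\rho$, and $d\rho(v)$ has the sign of $u\cos^2\theta\sin^2\theta$. A trajectory through a point with $\rho\le0$ and $u\le0$ is therefore short, or it leaves the handle where $f>2$. From any point of $M_\delta$ with $f\ge2$, the flow runs on to $\mathcal H_0$. The same holds in backward time for $\rho\le0\le u$ and for $f\le1$. So a closed orbit that misses $\mathcal H_0$ is short or long.

Step 2: The bundle $K^{-1}=TY/\mathbb Rv$ has Euler number 2 on $S_0$. Take $S_p$ where $u\ne0$ and coorient it by $du$. On it, the section $\partial_\phi$ of $K^{-1}$ vanishes only at the poles, where $du(v)<0$. So the Euler number on $S_p$ is $-2$.

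The conditions on $c_1$ thus say that $\Theta\cdot S_0=0$ and $\Theta\cdot S_p=1$. Every crossing of $S_0$ is positive, and so is every crossing of $S_p$ in $Y_\diamond$. Hence $\Theta$ consists of short orbits, and of long orbits that together cross each $\mathcal H_p$ exactly once.

Step 3: The flow preserves $h$. A trajectory in $Y_\diamond$ that enters $\mathcal H_p$ crosses it exactly when $|h|<h_*$. With $c=\cos\theta$ determined by $h=Fc(1-c^2)$, the change in $\phi$ along the trajectory is
$$\Delta(h)=-\sqrt6\int\frac{xc}{F\rho}\,du,\qquad\text{so}\qquad \Delta'(h)=-\sqrt6\int\frac{x(1+3c^2)}{F^2\rho^3}\,du\le-\frac1{x_0}<-3 .$$
When $|h|=h_*$, one has $\rho=O(|u|)$ and the first integral diverges. So $\Delta$ maps $(-h_*,h_*)$ onto $\mathbb R$, and its inverse is $\frac13$-Lipschitz.

By Property 3, the $G$ strands of $\Theta$ in $M_\delta$ pass through the squares of a Heegaard Floer generator $\upsilon$. Let $h_p$ be the value of $h$ on the strand in $\mathcal H_p$. Let $p'$ and $p''$ be the handles that precede and follow $p$ along $\upsilon$. By Property 3 again, the numbers $h_p$ determine the strands, and the strands join up exactly when
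$$\Delta(h_p)=2\pi k_p+c_p\pm h_{p'}\pm h_{p''}\qquad(p\in\Lambda)\tag{2.1}$$
for some $k\in\mathbb Z^\Lambda$. The constants $c_p$ and the signs depend only on $\upsilon$. Apply $\Delta^{-1}$ to both sides. The result is the fixed point equation of a $\frac23$-contraction of $\mathbb R^\Lambda$ in the sup norm. So each $(\upsilon,k)$ has exactly one solution.

Step 4: Along a long orbit, the variations $\eta_j$ of $h$ in successive handles obey $\Delta'(h_j)\eta_j=\pm\eta_{j-1}\pm\eta_{j+1}$. The solution with $\eta_0=0$ and $\eta_1=1$ at least doubles at each step, so the orbit is hyperbolic.

At a short orbit, the flow in the $(u,\rho)$-plane has a nondegenerate saddle. So the orbit is hyperbolic, and all its iterates have $CZ=0$ in the $\phi$-invariant framing.

Step 5: The structure $\mathfrak s_{z_0}(\upsilon)$ of [OS] is defined by changing the pseudogradient near the $G+1$ flow lines through $\upsilon$ and $z_0$. On $M_\delta$, both it and $\mathfrak s_\Theta-\mathrm{PD}[\ell_{z_0}]$ therefore differ from $\mathfrak s_v$ by a combination of the duals of these arcs. Both have $c_1=0$ on every boundary sphere. The arcs end on distinct spheres, so the two combinations agree. Thus $\mathfrak s_\Theta=\mathfrak s_Y$ exactly when $\upsilon\in\mathcal Z_{HF}$. ∎

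From now on, all orbit sets have Spin$^c$ structure $\mathfrak s_Y$. By Step 2, they can fail to be generators only by repeating short orbits.

## 3. Leaves and cores

Fix $J\in\mathcal J$. This section splits every current into explicit curves and a remainder that lies over $Y_\diamond$.

### a) The leaves

The level surfaces in $M_\delta\cup\mathcal H_0$, at constant $s$, are holomorphic. They continue into $\mathcal H_p$ as orbits of the commuting vector fields $\partial_\phi$ and $J\partial_\phi=-\sigma e_1+\sqrt6\chi_\delta h\,\partial_s$. Along these orbits,
$$(x+g')\rho\,du+g\,d\rho=0,\qquad ds=-m\frac{d\rho}\rho=m\frac{x+g'}{g}\,du,\qquad m=\frac{\chi_\delta F\sin\theta}{\sqrt6\,\sigma(x+g')}.\tag{3.1}$$
Near a pole, $\sigma$ is comparable to $\sin\theta$. So $m$ is bounded there, and the surfaces extend across the poles.

Near a short orbit, the $(u,\rho)$-components of $e_2$ are nonvanishing multiples of $\rho$ and $u$. Since $Je_1$ is smooth, so are $\rho/\sigma$ and $u/\sigma$, and hence so is $1/\sigma$. Both $e_1$ and $e_2$ vanish nondegenerately on the orbit. Linearize $Je_1=\sigma^{-1}e_2$ and take determinants to see that the value of $\sigma$ there does not depend on $J$. Thus $m$ is smooth near the short orbits and has the same value $\mu>0$ on all of them.

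The first equation in (3.1) describes a saddle whose separatrices are the axes. Its phase portrait gives the following curves and their translates, called *leaves*. They foliate the complement of the short trivial cylinders. The leaves $\Sigma_t$ close up because $m$ is invariant under $\theta\mapsto\pi-\theta$.

| Leaf | Projection to $Y$ | Ends | Index |
|---|---|---|---|
| sphere | a cross-section of $\mathcal H_0$, or a level $f\notin[1,2]$ with polar caps | none | $2$ |
| disk $B_i$ | a component of $\{u=0,\rho<0\}$ | positive, at $\gamma_i$ | $1$ |
| annulus $A_p$ | $\{u=0,\rho>0\}$ | positive, at $\gamma_{p+}$ and $\gamma_{p-}$ | $2$ |
| wall | $f=1$ or $f=2$, continued along $\rho=0$ | negative, at every $\gamma_i$ | $2-2G$ |
| $\Sigma_t$ | a level $f=t\in(1,2)$, closed up in the handles | none | $2$ |

The last column gives $I$ for the leaf $L$ together with trivial cylinders. To compute it, use the $\phi$-invariant framing. A leaf is disjoint from its translates, so $Q_\tau(L)=0$, and $I(L)=\chi(L)$ by Fact 1. Each crossing with a long trivial cylinder adds 2. A short trivial cylinder adds nothing, because it can be pushed into a quadrant of the $(u,\rho)$-plane that the curve misses. The same is true when it is added to a curve over $Y_\diamond$.

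The table shows why Theorem 1.2 refers to isolated currents. One wall, $2G-1$ different disks and the long trivial cylinders form an $I=1$ current between generators. Its $2G$ leaves can be translated independently.

### b) The cores

**Lemma 3.1**: *Let $C$ be an irreducible component of a current that is neither a leaf nor a short trivial cylinder. Then $C$ lies in $\mathbb R\times Y_\diamond$, has long ends of both signs, and has multiplicity one.*

***Proof of Lemma 3.1***: A sphere leaf can be translated off $C$, so $C$ misses every sphere leaf. An isolated intersection with a disk or a wall would persist to nearby spheres. One with a short trivial cylinder would persist to nearby disks. So $C$ lies over $Y_\diamond$.

Now $C$ meets an annulus or some $\Sigma_t$, and so it meets some $\Sigma_t$. Translating that leaf to $s=\pm\infty$ shows that $C$ has long ends of both signs. Long orbits have multiplicity one, hence so does $C$. ∎

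The union of these components is the *core* of the current. It has intersection number $G$ with each $\Sigma_t$. By additivity,
$$I(\text{current})=I(\text{core})+\text{the sum of the tabulated indices of its leaves}.\tag{3.2}$$

### c) The cores near $u=0$

On the part of $\mathbb R\times\mathcal H_p$ where $\rho>0$ and $|u|\le1$, define $\pi_p=(\hat s_p,\hat u)$ to be the value of $(s,u)$ where the leaf through the point crosses the equator. The fibers of $\pi_p$ are holomorphic. By (3.1), $\hat s_p\le s$ and $|\hat u|\le|u|$. Also
$$\hat s_p-s-\mu\log\rho=\int(m-\mu)\frac{d\rho}{\rho},$$
where the integral is along the leaf from the equator.

Near the saddle, write $m-\mu=um_1+\rho m_2$. By (3.1), the integrand is the restriction of the smooth form $m_2\,d\rho-m_1(x+g')(u/g)\,du$. The arcs of integration are monotone in $u$ and $\rho$, and they converge to arcs in the axes. This has two consequences.

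- *The function $\hat s_p-s-\mu\log\rho$ has a limit at each short orbit.* (3.3)
- *On $\Sigma_t$, the difference $\hat s_p-\hat s_q$ depends only on $t$, and it has limits as $t\to1$ and as $t\to2$.* (3.4)

**Lemma 3.2**: *The short ends of a core $C$ are positive. For small $c>0$, the restriction of $\pi_p$ to $C\cap\{|\hat u|<c\}$ extends over the corresponding punctures to a homeomorphism onto $\mathbb R\times(-c,c)$.*

The images of the punctures are called the *missing points* of $C$.

***Proof of Lemma 3.2***: The function $|\hat u|$ has a positive lower bound on $C\cap\{|u|=1\}$. Take $c$ below it. For $0<|\hat u|<c$, the intersection number of $C$ with a fiber is then independent of $\hat s_p$, and the long end shows that it is 1 for large $\hat s_p$. The map $\pi_p|_C$ is open by stability of intersections. It is therefore injective on all of $\{|\hat u|<c\}$.

A negative short end would have $\hat u\to0$ and $\hat s_p\to-\infty$. The negative long end already takes these values, so there is no such end.

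On a positive short end $\rho>0$, so the leading eigenfunction has winding number zero. The ends of the annulus and of the wall exhibit the two such eigenfunctions, and only the first decays as $s\to+\infty$. Hence $\rho e^{s/\mu}$ tends to a positive constant. By (3.3), $\pi_p$ extends continuously over the puncture.

Its value there is taken at no point of $C$, since $\pi_p|_C$ is open and injective. By invariance of domain, the extension is open at the punctures too. So distinct punctures have distinct images. The extension is also proper, and hence onto. ∎

## 4. Homology classes

Each disk $B_i$ contains one pole. Close up the flow line through that pole inside $\mathcal H_0$, and let $y_i(Z)$ be the intersection number of $Z$ with this loop. For a current, $y_i$ is the number of spheres plus the number of copies of $B_i$.

Cores have $D\ge0$ by positivity of intersections. Disks and annuli have $D=0$, and the other leaves have $D=\Sigma$.

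**Lemma 4.1**: *Let $Z$ be a class from $\Theta=(\upsilon,k,o)$ to $\Theta'=(\upsilon',k',o')$.*

a) *If $D(Z)=0$, then $\upsilon=\upsilon'$ and $I(Z)=|o|-|o'|$. If also $y(Z)=0$, and $o$ is $o'$ with one orbit in $\mathcal H_p$ added, then $k_p'=k_p\pm1$.*

b) *The data $\Theta$, $o'$, $D(Z)$ and $y(Z)$ determine $\Theta'$ and $Z$.*

c) *The difference $I(Z)-\operatorname{area}D(Z)$ is bounded independently of $Z$, $\Theta$ and $\Theta'$.*

***Proof of Lemma 4.1***: The main point is to construct a class with $D=0$ and $I=0$ from $(\upsilon,k,o)$ to $(\upsilon,k',o)$.

Isotope the long orbits of the one generator to those of the other. In $M_\delta$, move through flow lines in the squares. In $\mathcal H_p$, move through graphs over the $u$-axis. These stay in $\{\rho>0\}$, except that near one value $u\neq0$ they sweep $k'_p-k_p$ times over the northern cap. The trace of the isotopy is an embedded surface in $[-1,1]\times Y$.

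Frame the strands by $\partial_\phi$ in the handles, extended across $M_\delta$ without zeros and independently of $k$. This gives sections of $K^{-1}$ and of the normal bundle of the trace. Over a handle, the normal bundle is the pull-back of $TS^2$. Both sections vanish only where a strand crosses the pole. There the two bundles have opposite orientations, because $du$ is positive on the strand and negative on $v$. So $c_\tau+Q_\tau=0$.

In this framing, the linearized flow across a handle is a path of shears with total amount $\Delta'<-3$. The paths for $k$ and $k'$ are homotopic through paths of this kind. Their endpoints stay hyperbolic by Step 4 of Section 2, so the Conley–Zehnder terms cancel too. Thus $I=0$. The class has $y_{p+}=\pm(k_p'-k_p)$ and $y_{p-}=0$.

Two topological facts carry over from Heegaard Floer theory. The alternating sum of the coefficients of $D(Z)$ around a point of $C_+\cap C_-$ is, up to sign, the multiplicity of that point in $\upsilon-\upsilon'$. And since periodic domains represent $H_2(M)$, the closed classes with $D=0$ are the combinations of the $S_p$.

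So a class with $D=0$ has $\upsilon=\upsilon'$. It is the sum of the class just constructed, of $\sum_{i\in o}B_i-\sum_{i\in o'}B_i$, and of multiples of the $S_p$. Each $S_p$ has index 0 and $y_{p+}=y_{p-}=-1$. Computing $I$ and $y_{p+}-y_{p-}$ gives a).

The same description shows that a class with $D=0$, $y=0$ and $o=o'$ is zero. Applied to a difference of two classes, this gives b).

By Fact 1 and Property 4, the difference in c) depends only on $\Theta$ and $\Theta'$. It is additive, so the class constructed above shows that it is independent of $k$ and $k'$. It therefore takes finitely many values. ∎

## 5. Transversality

Call a core *reduced* if it runs between generators. The positive and negative long ends of any one of its components cross the same handles. So Lemma 4.1 applies to that component once trivial cylinders are added.

**Proposition 5.1**: *There is a residual set $\mathcal J_{ech}\subset\mathcal J$ for which a nontrivial component $C$ of a reduced core is unobstructed if $D(C)\ne0$, or if $C$ has exactly one short end.*

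***Proof of Proposition 5.1***: If $D(C)\ne0$, then $C$ meets some $\mathbb R\times\ell_z$, near which $J|_{\ker\hat a}$ is unconstrained. As $C$ is not a leaf, it is movable.

Suppose then that $D(C)=0$ and that the one short end lies in $\mathcal H_p$. Three steps show that variations of $\sigma$ make $C$ movable, provided that $\sigma$ avoids a meager set.

Step 1: Where $\rho>0$, use coordinates $(u,\phi,h)$, and let $(\xi,\eta)$ be components in the frame $(e_2,\,e_1/dh(e_1))$. Then $J(\xi,\eta)=(-\kappa\eta,\kappa^{-1}\xi)$, where $\kappa^{-1}=\sigma|dh(e_1)|$. Locally, $\kappa$ is an arbitrary positive function of $(u,|h|)$.

Along a long orbit, the linearized flow is a shear $\dot\xi=n\eta$, $\dot\eta=0$. The function $n$ is independent of $J$ and even in $h$. Its integral across the handle is $\Delta'\ne0$. Work on an interval where $n\ne0$ and $u\ne0$, and shrink it freely. An eigenfunction with eigenvalue $\lambda$ obeys
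$$\dot\xi=(n-\lambda\kappa)\eta,\qquad\dot\eta=\lambda\kappa^{-1}\xi,\qquad\dot r=n-\lambda\kappa-\lambda\kappa^{-1}r^2,\tag{5.1}$$
where $r=\xi/\eta$. The zeros of $\eta$ are isolated.

Step 3 produces three identities of the form $A\kappa+B+B'\kappa^{-1}=0$. Their coefficients are explicit smooth functions of time, of finitely many constants, and of solutions to (5.1). If the coefficients do not all vanish, then on a subinterval one can solve for $\kappa$ and substitute in (5.1). This confines $\kappa$ on that subinterval to one of countably many finite dimensional families.

Such a family is $\sigma$-compact, hence meager, and restriction to the subinterval is an open map. There are countably many orbits. So after a meager subset of $\mathcal J$ is discarded, *any of the three identities forces $A=B=B'=0$.*

Step 2: By Lemma 4.1a and (2.1), $h$ has different values in $\mathcal H_p$ on the positive and negative long orbits of $C$. Choose an end whose value $b$ is not zero.

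Suppose that a cokernel element $\zeta\ne0$ annihilates all variations of $\kappa$. Its pairing with $\delta\kappa=\epsilon(u,|h|)\kappa$ is the integral over $C$ of $\epsilon$ times a density. So the push-forward of this density to the $(u,|h|)$-plane is zero.

Let $(\xi,\eta,\lambda)$ and $(\xi',\eta',\lambda')$ describe $C$ and $\zeta$ on the chosen end, as in Fact 2. There $h-b=(\eta+o(1))e^{\lambda s}$. Since $\delta J\circ J=\epsilon\operatorname{diag}(-1,1)$, the density is a nonzero constant times
$$\big(\kappa\eta\eta'-\kappa^{-1}\xi\xi'+o(1)\big)e^{(\lambda-\lambda')s}\,ds\,dt,$$
with $t$ the time along the orbit. The end therefore covers just one side of the line $|h|=|b|$. It contributes $(E+o(1))\,\big||h|-|b|\big|^\beta$ to the push-forward, where
$$\beta=-\lambda'/\lambda>0,\qquad E=\text{const}\cdot(\kappa-\kappa^{-1}rr')\,\eta'|\eta|^{-\beta}.$$
If $h=-b$ on the long orbit of the opposite sign, that end contributes a similar term, marked by tildes.

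The critical points of $h|_C$ are isolated, because they occur only where the complex linear projection $TC\to K^{-1}$ vanishes. By Sard's theorem on the level curves, $(u_0,|b|)$ is a regular value for almost every $u_0$. Near such a point, the rest of $C$ contributes a smooth function.

Compare the orders of vanishing on the two sides of the line. The total can be zero only if, on some interval, one of $E$ and $\tilde E$ vanishes, or $\beta=\tilde\beta$ and $E=\pm\tilde E$.

Step 3: Step 1 excludes the identity $\kappa-\kappa^{-1}rr'=0$, so neither $E$ nor $\tilde E$ vanishes on an interval. If $E=\pm\tilde E$, then Step 1 makes the coefficient of $\kappa$ vanish. So $\eta'|\eta|^{-\beta}$ is a constant multiple of $\tilde\eta'|\tilde\eta|^{-\beta}$. Take logarithmic derivatives using (5.1) to get
$$\lambda'(r+r')=\tilde\lambda'(\tilde r+\tilde r').$$
Differentiating again gives the third identity, with $B=2n(\lambda'-\tilde\lambda')$. But $\lambda'$ and $\tilde\lambda'$ have opposite signs, because $\zeta$ decays on both a positive and a negative end. So $B\ne0$, a contradiction. Fact 4 now gives the residual set. ∎

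Take $J\in\mathcal J_{ech}$ from now on.

**Corollary 5.2**: *A nontrivial reduced core has $I\ge1$. It is embedded and unobstructed if $I=1$, or if $I=2$ and $D\ne0$.*

***Proof of Corollary 5.2***: By additivity, $I$ is the sum of the indices of the nontrivial components, each completed by trivial cylinders. A component with $D\ne0$ contributes at least its Fredholm index, which is positive.

A component with $D=0$ contributes its number of short ends, by Lemma 4.1a. This number is positive too. Otherwise the class would be zero by Lemma 4.1b, so $w$ would integrate to zero and the component would be trivial.

In the two stated cases, Proposition 5.1 thus applies to every nontrivial component. Fact 1 then gives $\mathrm{sing}=0$. ∎

## 6. Limits of cores

A wall has index $2-2G\le0$, so (3.2) does not prevent it from appearing in a limit. The next proof shows that it always brings along one annulus from each handle.

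**Proposition 6.1**: *Let reduced cores $C_n$ in a class $W$ converge to a broken current. Then the cores of the limit are reduced. If the limit contains a leaf, then $I(W)\ge2$, with equality only if $W=[\Sigma]$ or $D(W)=0$.*

***Proof of Proposition 6.1***: There are three steps.

Step 1: Fix $p$. Let $V\subset Y_\diamond$ be the projection of all the annuli and of the $\Sigma_t$ with $t$ near 1 or 2. There is a map $\psi:V\to\mathbb R/2\pi\mathbb Z$ that equals $\phi$ on the $|u|\le1$ part of $\mathcal H_p$, and equals 0 on that part of the other handles. Indeed, the rest of $V$ consists of two thickened planar surfaces, and on each the prescribed boundary degrees add up to zero.

A point $b=(\hat s_p,\hat u)$ with small $\hat u\ne0$ determines a leaf $\Sigma(b)$. For a core $C$, set
$$\Psi_C(b)=\sum_{q\in C\cap\Sigma(b)}\psi(q),$$
with multiplicities. This is continuous in $b$.

When $\hat u$ is very small, Lemma 3.2 accounts for all $G$ points, so $\Psi_C=\phi\circ(\pi_p|_C)^{-1}$. Thus $\Psi_C$ extends across $\hat u=0$ away from the missing points. Its winding number about a missing point is plus or minus the multiplicity of the end. The signs for $\gamma_{p+}$ and $\gamma_{p-}$ are opposite, since by (1.1) these orbits run in opposite $\phi$ directions.

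Step 2: Translate so that $C_n$ converges to a given level, with core $C$. Take a small circle about the missing point of an end of $C$ at $\gamma_i\subset\mathcal H_p$.

Suppose that $b$ tends, from either side, to one of the two points of the circle where $\hat u=0$. By (3.4), $\Sigma(b)$ converges in the middle of each handle to a definite annulus. For a generic radius, each of these annuli meets $C$ once, by Lemma 3.2. Also, neither these annuli nor the leaves $\Sigma(b)$ on the circle are components of the level.

So each point of the circle, approached from either side, has $G$ associated intersection points with $C$, counted with multiplicity. These persist for $C_n$ and nearby $b$. There are no others, since $C_n\cdot\Sigma(b)=G$. Hence $\Psi_{C_n}\to\Psi_C$ uniformly on the circle, and the winding numbers agree for large $n$.

Now $C_n$ is reduced. So the end of $C$ has multiplicity one, and $C_n$ has an end at $\gamma_i$ whose missing point lies inside the circle. Different ends in the limit give disjoint disks, because missing points are distinct and different levels move apart. Therefore *the cores of the limit together have no more ends at $\gamma_i$ than $C_n$ has.* In particular, they are reduced.

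Step 3: The limit lies over the closure of $Y_\diamond$, so it has no spheres or disks. Let it have $\nu$ walls, $\nu'$ leaves $\Sigma_t$ and $a_p$ copies of $A_p$.

From top to bottom, the multiplicity of $\gamma_{p+}$ drops by the number of core ends at $\gamma_{p+}$, plus $a_p-\nu$. This drop equals the number of ends of $C_n$ at $\gamma_{p+}$. Step 2 therefore gives $a_p\ge\nu$. By (3.2),
$$I(W)=\sum I(\text{cores})+2\nu+2\nu'+2\sum_p(a_p-\nu).$$
Every term is nonnegative, by Corollary 5.2. If there is a leaf, then $I(W)\ge2$. Equality makes the cores trivial. The leaves are then one annulus, one $\Sigma_t$, or one wall with one annulus from each handle. The first has $D=0$, and the other two have class $[\Sigma]$. ∎

## 7. The chain complex

***Proof of Theorem 1.2***: Step 1 defines the differential, Steps 2–4 show that its square is zero, and Step 5 gives the module structure.

Step 1: An $I=1$ current with a wall has a second nontrivial component, by parity. It is therefore not rigid.

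If a current between generators has no wall, then its core is reduced. By (3.2) and Corollary 5.2, it has $I\ge0$, with equality only for trivial cylinders. If $I=1$, it is a disk or an $I=1$ core, together with trivial cylinders. It is then embedded and unobstructed, and hence rigid.

Fix $\Theta$. The $I=1$ cores that start at $\Theta$ have $y=0$ and $D\ge0$, and Lemma 4.1c bounds the area of $D$. By Lemma 4.1b, they lie in finitely many classes. By Proposition 6.1 and Corollary 5.2, those in one class form a compact set modulo translation, hence a finite set.

Let $N(Z)$ be the signed count of rigid currents in the class $Z$. These numbers define $\partial$, which has degree $-1$. The goal of the next three steps is the identity
$$\sum_{Z+Z'=W}N(Z)N(Z')=0\tag{7.1}$$
for every class $W$ between generators with $I(W)=2$.

Step 2: Suppose that $D(W)\ne0$ and $W\ne[\Sigma]$. Terms that involve a disk cancel in pairs. Indeed, the two orders of the disk and the other curve are the two ends of the family obtained by translating one past the other.

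The remaining terms count pairs of cores. Apart from short trivial cylinders, the reduced cores in the class $W$ form a 1-manifold modulo translation, by Corollary 5.2. By Proposition 6.1 and Fact 5, its ends are exactly these pairs. This proves (7.1) for $W$.

Step 3: Fix $\Theta$. Let $\mathcal S$ be the set of classes of broken $J$-currents that start at $\Theta$ and have $D=0$. If $\Theta$ has no short orbits, allow all $D\le\Sigma$ instead.

Such a broken current has no wall in the first case, and at most one wall or sphere in the second. Only walls create short orbits. So it passes only through generators and uses each disk at most once. By Lemma 4.1b, $\mathcal S$ is finite.

Take a generic $J'\in\mathcal J'$ close to $J$. By Fact 3, each level of a broken $J'$-current with class in $\mathcal S$ has the class of a broken $J$-current. So it too runs between generators. Its nontrivial components are unobstructed. By Property 4, each closed component adds a positive even number to $I$.

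Facts 1, 3 and 5 therefore give finite counts $N'(Z)$ for $J'$ that obey (7.1) for all $W\in\mathcal S$ with $I(W)=2$.

If $I(Z)=1$ and $D(Z)$ has a zero coefficient, then no broken $J$-current in the class $Z$ has a wall. Each is thus a single rigid current, and $N'(Z)=N(Z)$ by Facts 3 and 5. This proves (7.1) whenever $D(W)=0$.

Step 4: It remains to treat $W=[\Sigma]$, from $\Theta$ to itself. Rigid currents never create short orbits. So the short orbits of $\Theta$ carry only trivial cylinders in (7.1), and one may assume that there are none.

Let $\mathcal V$ be the free module on the classes from $\Theta$ to generators that have $D=\Sigma$ and all $y_i\ge0$. Grade it by $\sum_iy_i$. Let $\mathcal L\subset\mathcal V$ be spanned by the classes with $y=0$ that end at a generator with no short orbits. Define
$$\partial_0Z=\sum_{D(Z')=0}N(Z')\,(Z+Z').$$
Then $\partial_0^2=0$ by Step 3, and $\partial_0\mathcal L=0$ by Lemma 4.1a.

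Let $\mathfrak e\in\mathcal V$ have as its coefficients the left sides of (7.1). It lies in $\mathcal L$, since no short orbit is ever created. Subtract the identities for $N'$. The terms with $D(Z)=0$ vanish by Lemma 4.1a, and those with $0\ne D(Z)\ne\Sigma$ cancel by Step 3. What remains is
$$\mathfrak e=\partial_0\mathfrak c,\qquad\mathfrak c=\sum\big(N(Z)-N'(Z)\big)Z,$$
where the sum is over $Z\in\mathcal S$ with $I(Z)=1$ and $D(Z)=\Sigma$. So it suffices to show that *the only $\partial_0$-boundary in $\mathcal L$ is zero.*

Write $\partial_0=K+d$, where $K$ counts disks and $d$ counts cores. Then $K$ raises the grading by one, $d$ preserves it, and $K^2=0$.

The map $K$ is a Koszul differential. To see this, group the basis elements $Z$ according to the class $\bar Z$ obtained by capping all their final short orbits with disks. One group is indexed by the subsets of $\{i:y_i(\bar Z)>0\}$, and $K$ sends a subset to a signed sum of its one-element deletions. Unless $y(\bar Z)=0$, this complex is the cone of an isomorphism. So the homology of $K$ is $\mathcal L$, in grading zero.

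Now suppose that $\partial_0\mathfrak c\in\mathcal L$. The top graded part of $\mathfrak c$ is a $K$-cycle. If its grading is positive, it equals $K\mathfrak b$ for some homogeneous $\mathfrak b$, and replacing $\mathfrak c$ by $\mathfrak c-\partial_0\mathfrak b$ lowers the top grading. Eventually $\mathfrak c$ is a $K$-cycle of grading zero. Then $\mathfrak c\in\mathcal L$ and $\partial_0\mathfrak c=0$.

Thus $\mathfrak e=0$. This completes the proof of (7.1), and so $\partial^2=0$.

Step 5: By Lemma 3.1, a current through the chosen point contains the sphere leaf through that point. If the current is isolated, it has no wall. If also $I=2$, the rest of it is trivial. The sphere is unobstructed, and it counts $+1$ with its complex orientation. So
$$\mathbb U(\Theta,Z)=(\Theta,Z-[S_0])$$
for every choice of point. This map has degree $-2$ and commutes with all the endomorphisms considered here.

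For a 1-cycle $\gamma$ disjoint from the long and short orbits, put $c(Z)=Z\cdot\gamma$. Let $\mathbb A_\gamma$ have coefficients $N(Z)c(Z)$, and let $H$ have coefficients $N(Z)\binom{c(Z)}2$. Multiply (7.1) by $c(W)=c(Z)+c(Z')$, and separately by
$$\binom{c(W)}2=\binom{c(Z)}2+c(Z)c(Z')+\binom{c(Z')}2 .$$
The results are $\partial\mathbb A_\gamma+\mathbb A_\gamma\partial=0$ and $\mathbb A_\gamma^2+\partial H+H\partial=0$.

If $\gamma$ is torsion in homology, then $c(Z)=L(\Theta)-L(\Theta')$ for an integer valued function $L$ on the generators. Then $\mathbb A_\gamma=\partial L-L\partial$, which is zero on homology. Since $\mathbb A_\gamma$ is linear in $\gamma$ and has square zero on homology, it gives an action of $\wedge^*(H_1(Y;\mathbb Z)/\mathrm{torsion})$ that is independent of the cycles. ∎
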